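\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\title{Balanced partitions of $3$-colored sets in the plane\\ by a parity count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three results of Bereg et al.\ on balanced
partitions of red, green and blue objects in the plane.
(a) In a simple $3$-colored line arrangement, some segment crosses exactly one
line of each color; if each color has $2m$ lines, some segment crosses exactly
$m$ of each.
(b) If a closed Jordan curve carries $n$ points of each color and $0\le k\le n$,
then two disjoint intervals of the curve together contain exactly $k$ of each.
(c) A balanced set of lattice points in general position whose orthogonal convex
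hull is monochromatic has a nontrivial balanced $L$-line.
The first half of (a) is proved by looking at a single blue line. Everything
else follows from one parity lemma on tables of integer vectors, which is
checked on a $2\times2$ block. No topological theorem is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a finite set $S$ of points or lines, each colored red, green or blue.
For $X\subseteq S$, let $\kappa(X)=(r(X),g(X),b(X))$ list the numbers of elements
of each color in $X$. We call $X$ \emph{balanced} if these three numbers agree.

The ham-sandwich theorem bisects two colors in the plane with one line. With
three colors a line may fail to cut off any nontrivial balanced subset, so one
needs either an extra hypothesis or a different kind of cut. Bereg and
Kano~\cite{BK} showed that a line suffices for a balanced point set with
monochromatic convex hull. Bereg, Hurtado, Kano, Korman, Lara, Seara, Silveira,
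Urrutia and Verbeek~\cite{B+} then proved the results (a), (b) and (c) stated in
the abstract.

The proofs in~\cite{B+} use several methods. The first half of (a) comes from
inserting the lines one by one while maintaining a face with a parity property.
The second half of (a), and (c), come from deforming closed lattice curves. They
use winding numbers, Hopf's degree theorem, and a case analysis of the
quadrilaterals swept by the deformation. Result (b) comes from lifting to the
moment curve, applying the ham-sandwich theorem in $\mathbb{R}^3$, and reaching
$k$ by repeated halving and complementing. Stromquist and Woodall~\cite{SW} had
used such an iteration for measures on a circle.

The second half of (a) has since been generalized in its dual form. The shortest
argument we know is that of Barba, Pilz and Schnider~\cite{BPS}. They bisect four
measures with two lines by applying the Borsuk--Ulam theorem to the $5$-sphere of
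conics; exact counts for point sets then require a discretization. Sober\'on and
Takahashi~\cite{ST} obtain parallel lines from a theorem of Borsuk--Ulam type.
Schnider~\cite{S} and Hubard and Sober\'on~\cite{HS} give elementary proofs of
more general theorems. These follow the parity of the number of bisections as
generic point sets move to a special position, and then pass to arbitrary inputs.
For (b) we know no earlier proof that avoids iterated halving, and for (c) we
know only the original proof.

\medskip
\noindent\textbf{Our contribution.}
We prove (a), (b) and (c) in full and from scratch. The method is to write
candidate subsets in a rectangular table and to count sign changes along its four
sides. The colored objects never move, and there is no lifting, degree theory,
iteration or rounding.

In Section~\ref{sec:lines} we prove the first half of (a) directly, establish the
parity lemma, and apply it to one sweep of the arrangement to get the second
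half. In Section~\ref{sec:curve} we prove (b) for the given $k$ at once, using
the convex hull of a sequence of partial sums. In Section~\ref{sec:lattice} we
prove (c) with one explicit table. Section~\ref{sec:remarks} contains some
remarks.

Several ingredients are borrowed. Recording color imbalance by lattice vectors,
sliding a window along an order that gets reversed, and sweeping by quadrants all
appear in~\cite{B+}. Our parity lemma is a variant of the door-counting argument
behind the lemmas of Sperner and Tucker (see~\cite{M}). Pilz and
Schnider~\cite{PS} used another parity invariant that changes under reversal, for
lines in space. Choosing an extreme partial sum is the idea of the cycle
lemma~\cite{DM}. To our knowledge, the proof of Theorem~\ref{thm:one}, the
convex hull argument of Section~\ref{sec:curve}, and the reduction of the three
problems to Lemma~\ref{lem:table} are new.

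\section{3-colored arrangements of lines}\label{sec:lines}

Let $L$ be a finite set of red, green and blue lines. As in~\cite{B+}, the
arrangement is \emph{simple}: no two lines are parallel and no three are
concurrent.

\subsection{One line of each color}

\begin{theorem}\label{thm:one}
If all three colors occur in $L$, then some segment crosses exactly one line of
each color.
\end{theorem}

\begin{proof}
Fix a blue line and mark the points where red or green lines meet it. Both colors
occur, so two consecutive marks have different colors. The open segment $I$
between them lies inside a face $F$ of the arrangement of the red and green lines
alone, and $F$ has a red side and a green side. Since $F$ is convex and is not a
strip, its boundary is connected. Hence a red side meets a green side at some
vertex $u$ of $F$.

Choose $x\in I$ so that the line $ux$ contains no vertex of the full arrangement
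other than $u$. Move from $u$ towards $x$, through the interior of $F$, and stop
at the first blue line. The segment traced meets the red and green lines through
$u$, one blue line, and no other line. Extend it slightly at both ends.
\end{proof}

\subsection{A parity lemma}

Let $\Lambda=\{(x,y,z)\in\Z^3: x+y+z=0\}$. Two vectors are \emph{adjacent} if
they differ by at most $1$ in every coordinate; they may be equal. For example,
$\kappa(X)$ and $\kappa(Y)$ are adjacent if $Y$ arises from $X$ by exchanging at
most one element for another. A \emph{walk} is a finite sequence in $\Lambda$
whose consecutive terms are adjacent. A \emph{table} is a rectangular array whose
rows and columns are walks. Its \emph{sides} are its first and last rows and
columns.

A nonzero vector is \emph{positive} or \emph{negative} according to the sign of
its first nonzero coordinate. A step of a walk between a positive and a negative
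vector, in either direction, is a \emph{flip}. No coordinate can jump over $0$ in
one step, so there are just two kinds of flips:
\begin{itemize}
\item an \emph{upper flip} joins some $(0,y,-y)$ with $y>0$ to a vector with
$x=-1$;
\item a \emph{lower flip} joins some $(0,y,-y)$ with $y<0$ to a vector with
$x=1$.
\end{itemize}

\begin{lemma}\label{lem:table}
If a table has no zero entry, then its four sides together contain an even number
of upper flips and an even number of lower flips.
\end{lemma}

\begin{proof}
It suffices to treat a $2\times2$ block, since summing over all blocks counts
every interior step twice. Around a block the sign changes an even number of
times, so we need only show that the two kinds of flips cannot both occur. If
they did, the block would contain $(0,y,-y)$ and $(0,y',-y')$ with $y>0>y'$.
These vectors are not adjacent, so they occupy opposite corners. A third corner
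is adjacent to both, which forces its last two coordinates to vanish. That entry
is then zero.
\end{proof}

\begin{lemma}\label{lem:odd}
If a walk $P$ from $u$ to $-u$ avoids zero, then $P$ and its negative $-P$
together contain an odd number of upper flips.
\end{lemma}

\begin{proof}
The upper flips of $-P$ are the negatives of the lower flips of $P$. So we are
counting all flips of $P$, whose two ends have opposite signs.
\end{proof}

\subsection{Bisecting segments and double wedges}

The color classes in the next theorem need not have the same size.

\begin{theorem}\label{thm:half}
If $L$ has an even number of lines of each color, then some segment crosses
exactly half of the lines of each color.
\end{theorem}

\begin{proof}
Let $|L|=2h>0$. Choose coordinates in which no line is vertical and no two
vertices have the same abscissa. Sweep a vertical line from left to right, and
let $\sigma_0,\dots,\sigma_m$ be the successive orders in which it meets the
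lines, from bottom to top. Each order differs from the previous one by a
transposition. Since any two lines cross once, $\sigma_m$ is the reverse of
$\sigma_0$.

For $0\le i\le m$ and $0\le j\le h$, let $X_{ij}$ be the set of lines in
positions $j+1,\dots,j+h$ of $\sigma_i$. Some vertical segment crosses exactly
these lines. Changing $i$ or $j$ by one exchanges at most one line, so the
vectors
\[
v_{ij}=\kappa(X_{ij})-\tfrac12\kappa(L)\in\Lambda
\]
form a table. We have $v_{mj}=v_{0,h-j}$ by the reversal, and $v_{ih}=-v_{i0}$
because $X_{ih}$ is the complement of $X_{i0}$.

Suppose that no entry is zero. The last row is the first row read backwards, so
these two rows together contain an even number of upper flips. The first column
runs from $v_{00}$ to $v_{m0}=v_{0h}=-v_{00}$, and the last column is its
negative. By Lemma~\ref{lem:odd}, these two columns together contain an odd
number of upper flips. This contradicts Lemma~\ref{lem:table}. Hence some
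$v_{ij}$ is zero, as required.
\end{proof}

\begin{corollary}
Let $S$ be a set of points, no three collinear, in which all three colors occur.
Some double wedge contains exactly one point of each color. If the color classes
have even sizes, some double wedge contains exactly half of each.
\end{corollary}

\begin{proof}
Rotate $S$ so that its abscissas are distinct, and replace each point $(a,b)$ by
the line $y=ax-b$. This gives a simple arrangement. Take the segment from
Theorem~\ref{thm:one} or~\ref{thm:half}, and move its endpoints slightly so that
it is not vertical. Its dual is a double wedge containing exactly the points
whose lines it crosses.
\end{proof}

\section{Two intervals on a closed Jordan curve}\label{sec:curve}

Let $S$ consist of $n$ points of each color on a closed Jordan curve $\gamma$.
Put $N=3n$, and number the points in order along $\gamma$ by the integers modulo
$N$. An \emph{arc ending at $t$} is a set $\{t-\ell+1,\dots,t\}$ of $\ell$
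consecutive points, where $\ell=0$ is allowed. Define
\[
v(X)=\kappa(X)-\tfrac13|X|\,(1,1,1).
\]
This is additive on disjoint sets, and $v(S)=0$. The partial sums $c_t$
($t\in\Z$), defined by $c_0=0$ and $c_t-c_{t-1}=v(\{t\})$, therefore have period
$N$. The arc of $\ell$ points ending at $t$ has vector $c_t-c_{t-\ell}$.

Fix $k$ with $0<k<n$ and put $h=3k$. Call a union of two disjoint arcs a
\emph{candidate} if it has exactly $h$ points. The vector of a candidate lies in
$\Lambda$, and we want one whose vector is zero. Let $w_t=c_t-c_{t-h}$ be the
vector of the arc of $h$ points ending at $t$. For integers $p,q$, let $W(p,q)$
be the walk formed by the $w_t$ as $t$ goes from $p$ to $q$, upwards or
downwards.

\begin{lemma}\label{lem:edge}
Suppose that no candidate has vector zero. Let $\lambda$ be a linear function
whose maximum over the partial sums is attained at both $c_p$ and $c_q$. Then
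there is a walk in the halfplane $\lambda\ge0$ that has, modulo $2$, the same
number of flips of each kind as $W(p,q)$.
\end{lemma}

\begin{proof}
For $0\le s\le h$ and $t$ between $p$ and $q$, build a set $X_{st}$ in two
rounds. First take the $s$ points $p,p-1,\dots,p-s+1$. Then go through
$t,t-1,t-2,\dots$ and take the first $h-s$ points not yet taken. If $t$ was taken
in the first round, the result is one arc ending at $p$. If not, but the second
round runs into the points of the first, the result is one arc ending at $t$.
Otherwise it consists of two disjoint arcs ending at $p$ and at $t$. In all cases
$X_{st}$ is a candidate.

Increasing $t$ by one either leaves the set unchanged or puts $t+1$ in place of
the last point taken. Increasing $s$ by one either leaves it unchanged or puts
$p-s$ in place of the last point taken. So the vectors $v(X_{st})$ form a table
with no zero entry.

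On the sides $s=h$ and $t=p$, every entry is $w_p$, so there are no flips. The
side $s=0$ is $W(p,q)$. On the side $t=q$, every set consists of disjoint arcs
ending at $p$ or at $q$. Their vectors have the form $c_p-c_{p-\ell}$ or
$c_q-c_{q-\ell}$, on which $\lambda\ge0$. By Lemma~\ref{lem:table}, this fourth
side is the required walk.
\end{proof}

\begin{theorem}\label{thm:curve}
For every integer $k$ with $0\le k\le n$, there are two disjoint intervals of
$\gamma$ that together contain exactly $k$ points of each color.
\end{theorem}

\begin{proof}
The cases $k=0$ and $k=n$ are trivial. Let $0<k<n$, and suppose that no candidate
has vector zero. Use $(x,y)$ as coordinates in the plane $x+y+z=0$, and let $\Pi$
be the convex hull of the partial sums. It is a two-dimensional polygon, because
the vectors of a red and of a green point are linearly independent. Let $c_p$ and
$c_q$ be its lexicographically smallest and largest vertices. Then
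$w_p=c_p-c_{p-h}$ is negative and $w_q=c_q-c_{q-h}$ is positive. Hence $W(p,q)$
has an odd number of flips.

Follow the boundary of $\Pi$ counterclockwise from $c_p$ to $c_q$, through
vertices $c_{p_0},\dots,c_{p_m}$ with $p_0=p$ and $p_m=q$. Each edge on the way
maximizes a function $\lambda=\alpha x+\beta y$ with either $\beta<0$ or
$\beta=0<\alpha$. The halfplane $\lambda\ge0$ contains no upper flip: in the first
case it misses every $(0,y,-y)$ with $y>0$, and in the second it misses every
vector with $x=-1$. By Lemma~\ref{lem:edge}, each $W(p_{i-1},p_i)$ has an even
number of upper flips. In the concatenation of these walks, the index passes
through each unit interval between $p$ and $q$ an odd number of times, and
through every other unit interval an even number of times. So $W(p,q)$ has an
even number of upper flips.

Now go clockwise from $c_p$ to $c_q$. This time $\beta>0$ or $\beta=0>\alpha$, and
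the same argument shows that $W(p,q)$ has an even number of lower flips. Its
total number of flips is thus even, a contradiction.

Hence some candidate has $k$ points of each color. Its two arcs are cut out by
two disjoint intervals of $\gamma$.
\end{proof}

\section{Balanced $L$-lines in the lattice}\label{sec:lattice}

A set $S\subset\Z^2$ is in \emph{general position} if no two of its points share
a coordinate. An \emph{$L$-line} is a union of two different axis-parallel rays
with a common apex, such as the boundary of a quadrant. A set is
\emph{orthoconvex} if it meets each axis-parallel line in a connected set. The
\emph{orthogonal convex hull} of $S$ is the intersection of the connected
orthoconvex sets containing $S$. It is \emph{monochromatic} if all points of $S$
on its boundary have the same color.

\begin{theorem}\label{thm:lattice}
Let $S\subset\Z^2$ be in general position, with $n$ points of each color and
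monochromatic orthogonal convex hull. Then some $L$-line avoiding $S$ bounds a
quadrant with exactly $k$ points of each color, for some $1\le k\le n-1$.
\end{theorem}

\begin{proof}
Say the hull is red. The complement of an open quadrant is connected and
orthoconvex, so an open quadrant that misses $S$ also misses the hull. Therefore:
\begin{quote}
$(*)$ If $p\in S$ is the corner of an open quadrant that misses $S$, then $p$ is
red.
\end{quote}
From now on only the orders of the coordinates matter, so we may assume that each
coordinate takes the values $1,\dots,N$ on $S$, where $N=3n$. Put
\[
X_{ij}=\{(x,y)\in S:\ x\le i,\ \ j-N<y\le j\}
\qquad(0\le i\le N,\ \ 0\le j\le 2N).
\]
This set is cut out by a southwest quadrant if $j\le N$, and by a northwest
quadrant if $j\ge N$. Changing $i$ or $j$ by one adds or removes at most one
point. If $X_{ij}=\{p\}$, then the quadrant of the same type with corner $p$ is
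empty. If $X_{ij}=S\setminus\{p\}$, then $p$ is the rightmost, highest or lowest
point of $S$. In both cases $p$ is red, by $(*)$.

Let $e=(1,0,-1)$. For $X\subseteq S$ with $\kappa(X)=(r,g,b)$, define
\[
v(X)=\begin{cases}
e & \text{if } X=\emptyset,\\
-e & \text{if } X=S,\\
(r-g,\ g-b,\ b-r) & \text{otherwise.}
\end{cases}
\]
Then $v(S\setminus X)=-v(X)$. The vectors $v(X_{ij})$ form a table. Indeed, one
point changes each of the three differences by at most $1$. The exceptional
values cause no trouble, since $v(\{p\})=v(\emptyset)$ and
$v(S\setminus\{p\})=v(S)$ when $p$ is red.

On the sides $i=0$, $j=0$ and $j=2N$ all the sets are empty, so there are no
flips. On the side $i=N$, the half $0\le j\le N$ is a walk $P$ from $e$ to $-e$.
The other half is $-P$, because $X_{N,N+j}=S\setminus X_{Nj}$. By
Lemmas~\ref{lem:table} and~\ref{lem:odd}, some entry is zero. The corresponding
set is balanced and is neither $\emptyset$ nor $S$. It is cut out by a quadrant,
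whose corner can be given half-integer coordinates.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proofs use somewhat less than the hypotheses provide.
Theorem~\ref{thm:half} needs only a sequence of transpositions that reverses an
order. Theorem~\ref{thm:lattice} needs only that the rightmost point and the
points with an empty northwest or southwest quadrant have the same color.

Our arguments are specific to three colors. We have not reproved the side results
of~\cite{B+} on faces with a parity property, on hyperplanes in higher
dimensions, or on curves with more colors. Nor do we settle the question raised
there of finding all $k$ for which every balanced point set in general position
has a double wedge with exactly $k$ points of each color.

\end{document}
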